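\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pdown}{down}
\DeclareMathOperator{\pout}{out}
\DeclareMathOperator{\pin}{in}

\title[Continuous homomorphisms and one-ended groups]
{Continuous graph homomorphisms of one-ended group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\calH(\Gamma,S)$ be the set of finite graphs to which the Schreier graph
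of the free part of $2^\Gamma$, with generating set $S$, has a continuous
homomorphism. We prove that $\calH(\Gamma,S)$ is $\Sigma^0_1$-complete for
every $S$ when $\Gamma$ is torsion-free, one-ended, and either virtually
polycyclic or hyperbolic. This extends theorems of Gao, Jackson, Krohne and
Seward and of Wang on the standard generators of $\Z^d$. For one-ended
virtually polycyclic groups with torsion, we prove a dichotomy between
polynomial time and $\Sigma^0_1$-completeness. For every finitely presented
group that is not virtually free, we prove that the continuous subshift
problem is $\Sigma^0_1$-hard, and that so is $\calH(\Gamma,S)$ for a cofinal
family of generating sets.
\end{abstract}
\maketitle

\section{Introduction}
Descriptive combinatorics goes back to Kechris, Solecki and Todorcevic
\cite{KST}. Its continuous version for actions of $\Z^d$ was developed by Gao
and Jackson \cite{GJ} and by Gao, Jackson, Krohne and Seward \cite{GJKS}. In
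\cite{Bernshteyn}, Bernshteyn treated arbitrary countable groups and showed
that continuous solutions of local problems correspond to fast distributed
algorithms.

In this paper a \emph{generating set} is finite, symmetric and does not
contain the identity, and finite graphs are simple. For an infinite group
$\Gamma$ with generating set $S$, let $F(\Gamma,S)$ be the Schreier graph of
the free part $\Free(2^\Gamma)$ of the shift, and put
\[
 \calH(\Gamma,S)=\{H\text{ finite}:\text{there is a continuous homomorphism }
 F(\Gamma,S)\to H\}.
\]
The \emph{continuous subshift problem} for $\Gamma$ is the set of subshifts of
finite type that receive a continuous equivariant map from $\Free(2^\Gamma)$.
The following question was raised in \cite[Section 4]{GJKS} for $\Z^d$ with
its standard generators.

\begin{question}
What is the complexity of $\calH(\Gamma,S)$, and of the continuous subshift
problem for $\Gamma$?
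\end{question}

In \cite[Sections 4.2--4.4]{GJKS}, both problems were shown to be computable
for $\Z$ and $\Sigma^0_1$-complete for $\Z^2$. In \cite[Theorem 1.2]{Wang},
Wang proved $\Sigma^0_1$-completeness for all $\Z^d$ with $d\geq2$, again with
the standard generators. Related undecidability theorems for distributed
algorithms on grids are due to Naor and Stockmeyer \cite{NS} and to Brandt et
al.\ \cite{Brandt}. All of these proofs use the geometry of rectangles. We
give reductions that use no grid, and obtain the following theorem.

\begin{theorem}\label{intro:main}
Let $\Gamma$ be a torsion-free one-ended group which is virtually polycyclic,
or hyperbolic, or finitely presented and just infinite. Then
$\calH(\Gamma,S)$ is $\Sigma^0_1$-complete for every generating set $S$.
\end{theorem}

Here just infinite means that every proper quotient is finite. The theorem
covers all generating sets of $\Z^d$ for $d\geq2$, of the Heisenberg group, of
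the fundamental groups of closed hyperbolic manifolds of dimension at least
two, and of torsion-free finite-index subgroups of $\mathrm{SL}_n(\Z)$ for
$n\geq3$. It becomes false if torsion is allowed. For virtually polycyclic
groups there is only one way in which it can fail.

\begin{theorem}\label{intro:dichotomy}
Let $\Gamma$ be virtually polycyclic and not virtually cyclic, and let $S$ be
any generating set. Exactly one of the following holds.
\begin{enumerate}
\item Some finite subgraph $K$ of the Cayley graph belongs to
$\calH(\Gamma,S)$. In this case $\calH(\Gamma,S)=\{H:K\to H\}$ is decidable in
polynomial time.
\item $\calH(\Gamma,S)$ is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

For the subshift problem, or if the generating set may be enlarged, much less
is needed.

\begin{theorem}\label{intro:general}
Let $\Gamma$ be a finitely presented group that is not virtually free, or more
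generally a finitely generated group with a one-ended finitely presented
subgroup.
\begin{enumerate}
\item The continuous subshift problem for $\Gamma$ is $\Sigma^0_1$-hard.
\item Every generating set of $\Gamma$ is contained in a generating set $S$
for which $\calH(\Gamma,S)$ is $\Sigma^0_1$-hard.
\end{enumerate}
If $\Gamma$ has solvable word problem, these sets are $\Sigma^0_1$-complete.
\end{theorem}

The first hypothesis implies the second by Dunwoody's theorem
\cite{Dunwoody}. Indeed, a finitely presented group is the fundamental group
of a finite graph of groups with finite edge groups and finitely presented
vertex groups having at most one end, and it is virtually free if all vertex
groups are finite. When $\Gamma$ contains $\Z^2$, part (1) can also be deduced
from \cite{GJKS}.

The common ingredient is Proposition~\ref{prop:split}. It concerns two clopen
sets with a transition function on their intersection, and a locally checkable
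certificate depending on a word $w$ in a fixed finitely presented group. If
$w=1$, every sufficiently wide overlap has a certificate. If $w\neq1$, a
certificate forces the transition function to be a coboundary.

Several ideas come from earlier work. Reducing from the word problem is the
approach of \cite{GJKS}. The rounding of barycentric coordinates in
Section~\ref{sec:split}, and a three-color version of the space $\Omega$ below,
are used in \cite{Wang}. Lemma~\ref{lem:rigid} adapts the homoclinic argument
of Schmidt \cite{Schmidt}, Chung and Jiang \cite{CJ} and Cohen \cite{Cohen};
cocycles are also used as obstructions in \cite{GJKS} and by Chandgotia and
Thorat \cite{CT}. Placing certificates at sparse markers, as the only escape
from a global problem, follows \cite{Brandt}. Lemma~\ref{lem:link} is in the
spirit of the indicator construction of Hell and Ne\v set\v ril \cite{HN}.

We prove Theorem~\ref{intro:general} in Section~\ref{sec:tracks},
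Theorem~\ref{intro:dichotomy} in Section~\ref{sec:poly}, and
Theorem~\ref{intro:main} in Section~\ref{sec:hyp}. The last section shows that
computability can depend on the generating set, and lists the cases we leave
open, among them the nonabelian free groups.

\section{Preliminaries}

\subsection{Actions and labeling problems}
Let $\Gamma$ be an infinite group with generating set $S$. The Cayley graph
joins $g$ to $sg$ for $s\in S$. Its metric $d(g,h)=|gh^{-1}|$ is
right-invariant, and $B_n=\{g:|g|\leq n\}$. The group is \emph{one-ended} if
the complement of each finite set has exactly one infinite component. A
\emph{free space} is a zero-dimensional Polish space with a free continuous
$\Gamma$-action. Its Schreier graph joins $x$ to $sx$, and we write $d$ for the
distance in this graph as well. Groups and sets of labels are discrete.

We use two facts from \cite{Bernshteyn}.
\begin{enumerate}
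\item[(F1)] If $X$ is a free space and $R\subseteq\Gamma\setminus\{1\}$ is
finite and symmetric, the graph joining $x$ to the points of $Rx$ has a clopen
maximal independent set and a continuous proper $(|R|+1)$-coloring
\cite[Lemmas 2.1--2.3]{Bernshteyn}.
\item[(F2)] A subshift of finite type that receives a continuous equivariant
map from $\Free(2^\Gamma)$ receives one from every free space
\cite[Theorem 1.12]{Bernshteyn}. In particular, the same holds for continuous
homomorphisms to a finite graph.
\end{enumerate}

A \emph{labeling problem} $\Pi$ consists of a finite set $\Sigma$ and relations
$E_s\subseteq\Sigma^2$ for $s\in S$, where $E_{s^{-1}}$ is the converse of
$E_s$. Products of problems are defined coordinatewise. A \emph{relabeling} of
a free space $X$ is a continuous map $c:S\times X\to S$ with
$c(s^{-1},sx)=c(s,x)^{-1}$. We regard $c(s,x)$ as the label of the edge from
$x$ to $sx$. The relabeling is \emph{bijective} if every $c(\cdot,x)$ permutes
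$S$. A \emph{$c$-solution} of $\Pi$ is a continuous map $y:X\to\Sigma$ such that
\[
 (y(x),y(sx))\in E_{c(s,x)}\qquad(x\in X,\ s\in S).
\]
When $c(s,x)=s$ we call $y$ a \emph{solution}. Solutions correspond to
continuous equivariant maps to the subshift of finite type defined by $\Pi$.

We also allow \emph{ball conditions} $y(B_mx)\in\mathcal F$, where $\mathcal F$
is a family of subsets of $\Sigma$ closed under taking subsets. To express one
by edge relations, add labels
$\{y(x)\}=\Sigma_0(x)\subseteq\dots\subseteq\Sigma_m(x)\in\mathcal F$, and
require $\Sigma_i(x')\subseteq\Sigma_{i+1}(x)$ for adjacent $x,x'$. This forces
$y(B_ix)\subseteq\Sigma_i(x)$. Conversely, if the ball condition holds, we may
take $\Sigma_i(x)=y(B_ix)$. Edge labels play no role here, so a ball condition
has the same meaning for every relabeling.

\subsection{A compact universal space}
Call the elements of $\Gamma\times(\Gamma\setminus\{1\})$ \emph{sites}, and
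join each site $(h,g)$ to $(gh,g)$. This graph has maximum degree at most two.
Let $\Omega=\Omega(\Gamma)$ be the compact space of its proper $7$-colorings,
with the action $(\gamma x)(h,g)=x(h\gamma,g)$. The action is free, because
$(gx)(1,g)\neq x(1,g)$. Every proper partial coloring extends greedily to a
point of $\Omega$.

Every free space maps continuously and equivariantly to $\Omega$. Indeed, (F1)
gives continuous $3$-colorings $\kappa_g$ with $\kappa_g(gx)\neq\kappa_g(x)$,
and we send $x$ to the coloring $(h,g)\mapsto\kappa_g(hx)$. Together with (F2),
this lets us replace $\Free(2^\Gamma)$ by $\Omega$ in both decision problems.
We call a labeling problem \emph{solvable} if it has a solution on $\Omega$.
Pushing forward the Bernoulli measure on $\Free(2^\Gamma)$ gives an invariant
probability measure $\mu$ on $\Omega$.

\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item Let $f$ be a continuous map from $\Omega$ to a discrete set. For all but
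finitely many $g$, the pair $(f(gx),f(x))$ takes every value in
$f(\Omega)^2$. In particular, if $f$ is invariant under an infinite subgroup,
then it is constant.
\item If $\Gamma$ has solvable word problem, then $\calH(\Gamma,S)$ and the
continuous subshift problem are $\Sigma^0_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $f(x)$ depends on a finite set of sites, and $f(gx)$ depends on a
translate of that set. For all but finitely many $g$ the two sets are disjoint
and nonadjacent, so they can be colored independently. This proves (1). For
(2), a continuous map on $\Omega$ is given by a finite table. Since proper
partial colorings extend, we can test whether a table satisfies given local
constraints by inspecting the proper colorings of a computable finite set of
sites.
\end{proof}

\subsection{Window graphs}
A homomorphism to an undirected graph need not respect the generators. The
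following graphs keep track of what it does to them. For $t\geq3$, the
\emph{window problem} $W_t$ has as labels the injective maps
$p:B_t\to\{1,\ldots,|B_{2t}|\}$, with
\[
 (p,p')\in E_s\iff p'(u)=p(us)\text{ whenever }u,us\in B_t .
\]
It is solvable: take a continuous coloring $\kappa$ that separates distinct
points at distance at most $2t$, and put $p_x(u)=\kappa(ux)$.

Suppose that $x\mapsto p_x$ is a $c$-solution of $W_t$, and that a walk from
$x$ to $x'$ has successive $c$-labels $s_1,\ldots,s_m$. By induction on $m$,
\begin{equation}\label{eq:window}
 p_{x'}(u)=p_x(us_m\cdots s_1)\qquad(|u|+m\leq t).
\end{equation}
In particular $s_m\cdots s_1=1$ for every closed walk of length $m\leq t$.

For a problem $\Pi$, let $H_t(\Pi)$ be the graph whose vertices are the labels
of $W_t\times\Pi$ and whose edge relation is the union of the relations of
$W_t\times\Pi$. The identity $p'(1)=p(s)$ shows that this graph has no loops
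and that each oriented edge comes from exactly one $s$. Hence \emph{a
continuous homomorphism to $H_t(\Pi)$ is the same thing as a $c$-solution of
$W_t\times\Pi$ for some relabeling $c$}. For fixed $\Gamma,S,t$, the graph
$H_t(\Pi)$ is computable from $\Pi$.

\section{Cocycles and certificates for wide pairs}\label{sec:split}

A \emph{cocycle} into a group $G$ is a continuous map
$c:\Gamma\times\Omega\to G$ with $c(gh,x)=c(g,hx)c(h,x)$. We first show that
over a one-ended group every cocycle comes from a homomorphism. We then use
this to turn the word problem into a local condition.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be one-ended. For every cocycle $c$ into a discrete group $G$,
there are a homomorphism $\rho:\Gamma\to G$ and a continuous, hence
finite-valued, map $b:\Omega\to G$ such that
\begin{equation}\label{eq:rigid}
 c(g,x)=b(gx)\rho(g)b(x)^{-1}.
\end{equation}
\end{lemma}

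\begin{proof}
Choose a finite set of sites $B_t\times L$ that determines $c(s,\cdot)$ for all
$s\in S$. Write $x\approx y$ if $x$ and $y$ differ at finitely many sites. For
such a pair put $\psi(g)=c(g,x)^{-1}c(g,y)$. Then $\psi(sg)=\psi(g)$ whenever
$x$ and $y$ agree on $B_tg\times L$. Since $\Gamma$ is one-ended, $\psi$ has a
constant value $\Delta(x,y)$ outside a finite set, and this finite set can be
chosen to depend only on the set of sites where $x$ and $y$ differ. The cocycle
identity gives
\begin{equation}\label{eq:delta}
 \Delta(x,y)\Delta(y,z)=\Delta(x,z),\qquad
 \Delta(gx,gy)=c(g,x)\Delta(x,y)c(g,y)^{-1}.
\end{equation}

Choose $t'\geq t$ so that $\Gamma\setminus B_{t'}$ lies in the infinite
component of $\Gamma\setminus B_t$, and put $V=B_{t'}\times L$. We claim that
$\Delta(x,y)=1$ if $x\approx y$ and $x|_V=y|_V$. Suppose first that they differ
at a single site $(u,l)$. If $l\notin L$, then $\psi$ is constant. Otherwise
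$|u|>t'$, so $1$ lies in the infinite component of $\Gamma\setminus B_tu$, on
which $\psi$ is constant. In both cases $\Delta(x,y)=\psi(1)=1$. In general,
greedily give each site of disagreement a temporary color that differs from
the $x$-colors, the $y$-colors and the earlier temporary colors of its
neighbors. At most six colors are excluded. We can now pass from $x$ to the
temporary colors, and then to $y$, one site at a time within $\Omega$. This
proves the claim.

Fix $x_0\in\Omega$. Each $\approx$-class is dense, by greedy extension. Define
$b(x)=\Delta(x',x_0)$, where $x'\approx x_0$ agrees with $x$ on $V$. By the
claim, $b$ is well defined and depends only on $x|_V$. Given $x\approx y$,
choose $x',y'\approx x_0$ that are close to $x,y$ and differ at the same sites
as $x,y$. Both $\Delta(x,y)$ and $\Delta(x',y')$ can be evaluated at one fixed
$g$. Thus, if the approximation is close enough,
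\[
 \Delta(x,y)=\Delta(x',y')=b(x)b(y)^{-1}.
\]
By \eqref{eq:delta}, the continuous function $b(gx)^{-1}c(g,x)b(x)$ of $x$ is
therefore constant on $\approx$-classes, and so it is a constant $\rho(g)$. The
cocycle identity makes $\rho$ a homomorphism.
\end{proof}

For the rest of this section $\Gamma$ is one-ended and finitely presented. Fix
$r\geq3$ such that the relations of length at most $r$ in $S$ present $\Gamma$.
A continuous map $S\times\Omega\to G$ extends to a cocycle if its product
around every closed walk of length at most $r$ is trivial.

Let $J$ be a nonempty finite subset of a group $Q$. A \emph{pair} consists of
clopen sets $U_0,U_1\subseteq\Omega$ together with a continuous map
$q:U_0\cap U_1\to J$. For a positive integer $T$, the pair is \emph{$T$-wide}
if
\[
 d(U_0\setminus U_1,U_1\setminus U_0)>T,\qquad
 d(q^{-1}(j),q^{-1}(j'))>T\quad(j\neq j').
\]
It \emph{splits} if no edge joins $U_0\setminus U_1$ to $U_1\setminus U_0$, and
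there are continuous maps $a_i:U_i\to Q$, constant along the edges inside
$U_i$, with $q=a_0a_1^{-1}$ on $U_0\cap U_1$.

By the Novikov--Boone construction \cite[Chapter 12]{Rotman}, some finitely
presented group $P$ has $\Sigma^0_1$-complete word problem. Fix a finite
connected simplicial complex $Y$ with a base vertex and fundamental group $P$.
List its based edge loops effectively as $w_0,w_1,\ldots$. Then
\[
 A=\{n:w_n\text{ is null-homotopic}\}
\]
is $\Sigma^0_1$-complete. Form a complex $Z$ from disjoint copies $Y_j$ of $Y$,
$j\in J$, by joining a new vertex $o$ to each base vertex. Its fundamental
group $G$ is the free product of copies $P_j$ of $P$. Given $n$, let
$\omega_j(0),\ldots,\omega_j(\ell)$ be the edge loop that goes from $o$ to
$Y_j$, follows $w_n$, and returns to $o$. Note that $\ell\geq2$.

An \emph{$n$-certificate} for a pair consists of continuous maps $z$ from
$\Omega$ to the vertices of $Z$ and $h:U_0\cup U_1\to\{0,\ldots,\ell\}$ such
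that:
\begin{enumerate}
\item[(C1)] $z(B_rx)$ spans a simplex for every $x$;
\item[(C2)] $(z,h)=(o,0)$ on $U_0\setminus U_1$, $(z,h)=(o,\ell)$ on
$U_1\setminus U_0$, and $z(x)=\omega_{q(x)}(h(x))$ on $U_0\cap U_1$;
\item[(C3)] $h$ changes by at most one along each edge inside $U_0\cup U_1$,
and $q$ is constant along each edge inside $U_0\cap U_1$.
\end{enumerate}
If the labels of a problem specify a pair, we can add the requirement of an
$n$-certificate to the problem, computably in $n$. This requirement does not
involve edge labels.

\begin{proposition}\label{prop:split}
\begin{enumerate}
\item If $n\in A$, there is $T$ such that every $T$-wide pair has an
$n$-certificate.
\item If $n\notin A$, every pair with an $n$-certificate splits.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Theta$ be the union of unit-length arcs indexed by $J$, with a common
initial point and a common terminal point. It has diameter at most one. The
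distances to the initial point and to the midpoints of the arcs embed $\Theta$
in a cube $[0,1]^m$, with $1$-Lipschitz coordinates. Map the $j$th arc along
$\omega_j$ at constant speed. Since $n\in A$, this map $\Theta\to Z$ is
null-homotopic. By the homotopy extension property, it extends to a continuous
map $\Phi:[0,1]^m\to Z$.

Given a $T$-wide pair and $x\in U_0\cup U_1$, put
\[
 \eta(x)=\min\{1,d(x,U_0\setminus U_1)/T\}.
\]
For $x\in U_0\cap U_1$, let $\theta(x)$ be the point with parameter $\eta(x)$
on the arc $q(x)$. Otherwise $\eta(x)\in\{0,1\}$, and we let $\theta(x)$ be the
corresponding common endpoint. Points at distance at most $T$ are sent to a
common arc, so $\theta$ is $1/T$-Lipschitz. Extend its coordinates to $\Omega$
by
\[
 u_i(x)=\min\Bigl\{1,\ \inf_{y\in U_0\cup U_1}
 \bigl(\theta_i(y)+d(x,y)/T\bigr)\Bigr\}.
\]
Only points $y\in B_Tx$ matter, so $u$ is continuous and finite-valued. Its
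coordinates are $1/T$-Lipschitz.

Let $z(x)$ be the vertex with the largest barycentric coordinate at
$\Phi(u(x))$, with ties broken by a fixed order. This coordinate is at least
the reciprocal of the number of vertices of $Z$. By uniform continuity of
$\Phi$, if $T$ is large, then every vertex in $z(B_rx)$ has a positive
coordinate at $\Phi(u(x))$. This gives (C1). On $U_0\cap U_1$ we have
$z(x)=\omega_{q(x)}(h(x))$ for a unique integer $h(x)$ within $1/2$ of
$\ell\eta(x)$. On the rest of $U_0\cup U_1$ put $h=\ell\eta$. Then (C2) holds,
and (C3) holds once $T>\ell$.

(2) Fix a spanning tree of $Z$. For vertices $v,v'$ of a common simplex, let
$\alpha(v,v')\in G$ be the class of the loop that follows the tree to $v$,
steps to $v'$, and returns along the tree. Within a simplex,
$\alpha(v,v')\alpha(v',v'')=\alpha(v,v'')$. By (C1), the formula
$c(s,x)=\alpha(z(sx),z(x))$ therefore defines a cocycle. Take $b,\rho$ from
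Lemma~\ref{lem:rigid}.

A walk in $Z$ needs two steps to pass from one $Y_j$ to another. Hence $c(g,x)$
has syllable length at most $1+|g|/2$ in the free product, and $\rho(g)^m$ has
syllable length at most $m|g|/2+O(1)$. If an element is not conjugate into a
factor, its $m$th power has syllable length at least $2m-O(1)$. Thus $\rho(g)$
is conjugate into a factor whenever $|g|\leq2$. A finitely generated group
acting on a tree has a fixed point if its generators and their pairwise
products do \cite[Section I.6.5]{Serre}. Applied to the Bass--Serre tree, this
shows that $G_0=\rho(\Gamma)$ lies in a conjugate of a factor. The continuous
map $f(x)=b(x)G_0\in G/G_0$ satisfies $f(sx)=c(s,x)f(x)$.

Put
\[
 \gamma_{j,i}=\alpha(\omega_j(i),\omega_j(i-1))\cdots
 \alpha(\omega_j(1),\omega_j(0)),\qquad \gamma_j=\gamma_{j,\ell}.
\]
Since $n\notin A$, the element $\gamma_j\in P_j$ is nontrivial. Define
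$f_i:U_i\to G/G_0$ by
\[
 f_0(x)=\gamma_{j,h(x)}^{-1}f(x),\qquad
 f_1(x)=\gamma_j\gamma_{j,h(x)}^{-1}f(x),
\]
where $j=q(x)$ on $U_0\cap U_1$. Outside the intersection, every $j$ gives
$f_i(x)=f(x)$. By (C2) and (C3), we may use the same $j$ at both ends of an edge
$(x,sx)$ inside $U_i$, and then
$c(s,x)=\gamma_{j,h(sx)}\gamma_{j,h(x)}^{-1}$. So $f_i$ is constant along such
edges.

Consider the multigraph on $(G/G_0)\times\{0,1\}$ with an edge labeled $j$ from
$(v,0)$ to $(\gamma_jv,1)$, for all $v$ and $j$. Each vertex meets exactly one
edge with each label. A cycle would thus give an element
\[
 \gamma_{j_{2m}}^{-1}\gamma_{j_{2m-1}}\cdots\gamma_{j_2}^{-1}\gamma_{j_1},
 \qquad m\geq1,
\]
that fixes a coset of $G_0$ and in which cyclically consecutive indices are
distinct. Such an element is cyclically reduced of syllable length $2m$, so it
is not conjugate into a factor, and cannot fix a coset. The multigraph is
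therefore a forest. We can consequently choose a $Q$-valued function $a$ on its
vertices with $a(v,0)a(\gamma_jv,1)^{-1}=j$ for all $v,j$. The maps
$a_i(x)=a(f_i(x),i)$ are as required. Finally, since $\ell\geq2$, (C2) and (C3)
exclude edges from $U_0\setminus U_1$ to $U_1\setminus U_0$.
\end{proof}

\section{Sparse tracks and rigid generating sets}\label{sec:tracks}

Every one-ended Cayley graph contains cycles that carry wide pairs. We use a
height function to force such cycles to appear in a solution. We then
construct generating sets for which graph homomorphisms cannot avoid them.

\begin{proposition}\label{prop:tracks}
Let $\Gamma$ be one-ended and finitely presented, with any generating set $S$.
There is a computable sequence of labeling problems $\Pi_n$ such that:
\begin{enumerate}
\item if $n\in A$, then $\Pi_n$ is solvable;
\item if $n\notin A$, then $\Pi_n$ has no $c$-solution on $\Omega$ for any
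bijective relabeling $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=r+1$. Each point $x$ has a height $\xi(x)\in\Z/N\Z$, and either has a
pointer $\pdown(x)\in S$ or is marked as a \emph{sink}. Some points are
\emph{track points}. These also have a state in $\Z/4\Z$ and pointers
$\pout(x),\pin(x)\in S$. Every sink must be a track point in state $3$. For each
oriented edge from $x$ to $x'$ with label $s$, we require:
\begin{enumerate}
\item[(T1)] $\xi(x')-\xi(x)\in\{0,\pm1\}$, and this difference is $-1$ if
$\pdown(x)=s$;
\item[(T2)] $\pout(x)=s$ if and only if $\pin(x')=s^{-1}$. In that case the
state increases by $0$ or $1$ from $x$ to $x'$, and by $1$ if $x$ is a sink.
\end{enumerate}
Let $U_0$ consist of the track points in states $3,0,1$, and $U_1$ of those in
states $1,2,3$. Take $Q=\Z$ and $J=\{0,1\}$, with $q=0$ in state $1$ and $q=1$
in state $3$. The problem $\Pi_n$ asks for these labels and for an
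$n$-certificate of this pair.

\smallskip\noindent
\emph{The positive case.}
Let $n\in A$, and take $T$ from Proposition~\ref{prop:split}. Choose a
bi-infinite geodesic $(g_i)_{i\in\Z}$ with $g_0=1$. Its two rays outside
$B_{2T}$ lie in the same component of $\Gamma\setminus B_{2T}$. A shortest path
between the rays in that component closes a segment of the geodesic into a
simple cycle $C$. Orient $C$ by increasing $i$. Give $g_i$ state $3$ for
$-2T\leq i<-T$, state $0$ for $|i|\leq T$, and state $1$ for $T<i\leq2T$. The
other vertices of $C$ lie outside $B_{2T}$ and receive state $2$.

Choose $R$ with $C\subseteq B_R$. By (F1), there is a clopen set
$M\subseteq\Omega$ that is maximal among sets whose points have pairwise
distances greater than $2R+T$. Use the cycles $Cv$, $v\in M$, as tracks, with
$\pout$ and $\pin$ pointing to the next and the previous vertex. Use the points
$g_{-T-1}v$ as sinks. The resulting pair is $T$-wide, so it has an
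$n$-certificate. The distance to the set of sinks is bounded and continuous.
Let $\xi$ be its residue modulo $N$, and let $\pdown(x)$ be the first generator
that decreases it. This solves $\Pi_n$.

\smallskip\noindent
\emph{The negative case.}
Let $n\notin A$, and suppose that there is a $c$-solution with $c$ bijective.
Let $\delta(s,x)\in\{0,\pm1\}$ be the integer representing $\xi(sx)-\xi(x)$. Its
sum around a closed walk of length at most $r$ is divisible by $N$, and hence
is zero. So $\delta$ extends to a cocycle, and Lemma~\ref{lem:rigid} gives
$\delta(g,x)=b(gx)+\rho(g)-b(x)$. Modulo $N$, the function $f=\xi-b$ satisfies
$f(gx)=f(x)+\rho(g)$. It is invariant under a subgroup of finite index, so it is
constant by Lemma~\ref{lem:omega}. Thus $N$ divides every $\rho(s)$. On the
other hand, $|\delta(s^m,x)|\leq m$ gives $|\rho(s)|\leq1$. Hence $\rho=0$.

Since $c$ is bijective, every point other than a sink has a neighbor at which
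$b$ is smaller. A point minimizing $b$ on the support of $\mu$ is therefore a
sink. The set of sinks is open, so it has positive measure.

For a track point $x$, put $\sigma(x)=sx$, where $c(s,x)=\pout(x)$. By (T2),
$\sigma$ permutes the track points, and its inverse is defined in the same way
from $\pin$. It is piecewise given by group elements, so it preserves $\mu$. By
Proposition~\ref{prop:split}, the pair splits, say $q=a_0-a_1$. Put $a=a_0$ in
states $0,1$ and $a=a_1$ in states $2,3$. Then $a(\sigma x)-a(x)$ equals $1$
when the state changes from $3$ to $0$, and equals $0$ otherwise. Its integral
over the track points is zero, so the sinks have measure zero. This is a
contradiction.
\end{proof}

The \emph{link} of a generating set $S$ is the subgraph of the Cayley graph
induced on $S$.

\begin{lemma}\label{lem:link}
Let $S_0$ be a generating set of $\Gamma$, and let $\Gamma_0\leq\Gamma$ be
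infinite and finitely generated. There are a generating set $S\supseteq S_0$ of
$\Gamma$ and a generating set $S_1\subseteq S$ of $\Gamma_0$ such that every
graph endomorphism of the link of $S$ permutes $S_1$.
\end{lemma}

\begin{proof}
Fix a generating set $S'$ of $\Gamma_0$ and distinct elements
$t_0,t_1,\ldots\in\Gamma_0$. A \emph{term} is an expression $t_ia$,
$(t_ia)^{-1}$ or $t_it_j^{-1}$, where $a\in S'\cup\{1\}$ and $i\neq j$. We first
pass to a subsequence for which there is a finite symmetric set $D$, with
$S'\cup\{1\}\subseteq D\subseteq\Gamma_0$, having the following properties.
\begin{enumerate}
\item[(a)] If $u_1u_2=u_3u_4$, where the $u_k$ are terms and no index occurs on
both sides, then this element belongs to $D$.
\item[(b)] If some index occurs exactly once in a product of at most four
terms, then the product does not belong to $C=S_0\cup D^2$.
\end{enumerate}

By Ramsey's theorem, we may assume that the triviality of a product of four
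terms is unaffected by order-preserving changes of its indices. Consider an
equation as in (a) in which all indices are even. Raising one index of the left
side by one preserves the equation, so it does not change the value of
$u_1u_2$. This last assertion is itself an equation among four terms. It follows
that the value of $u_1u_2$ is unchanged by any order-preserving move of one
index, and hence by any order-preserving change of indices. Only finitely many
values can therefore occur. Keeping only the even indices gives $D$ and (a).

Apply Ramsey's theorem again, now to all equations between a product of at most
four terms and an element of $C$. If such an equation holds with even indices,
and $i$ occurs exactly once, then replacing $i$ by $i+1$ gives $t_i=t_{i+1}$,
which is false. Keeping only the even indices gives (b).

Let $N$ be the number of terms with indices in a given five-element set, and put
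$k=5N+2|C|$. Choose a finite triangle-free graph $K$, on a set of indices, with
chromatic number greater than $k$. Let $U$ consist of the values of the terms
whose index set is a vertex or an edge of $K$, and fix such a term for each
element of $U$. Put $S=(U\cup C)\setminus\{1\}$. For $g\in S$, let $\chi(g)$ be
the chromatic number of the graph induced on its neighborhood $S\cap Sg$ in the
link. If $g\in S'$, this neighborhood contains the copy of $K$ formed by the
$t_i$, so $\chi(g)>k$.

We claim that $\chi(g)\leq k$ for $g\notin D$. For $u\in S\cap Sg$, put
$u'=ug^{-1}$. At most $2|C|$ elements $u$ have $u\in C$ or $u'\in C$; give each
of them its own color. For the remaining elements, $u,u'\in U$ and
$g=u'^{-1}u$. Fix one of them, $u_0$, and let $I$ be the set of at most four
indices in $u_0$ and $u_0'$. By (b), applied to $u'^{-1}uu_0^{-1}u_0'=1$, the
terms $u$ and $u'$ have the same indices outside $I$. By (a), at least one of
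them has an index in $I$. Thus either all indices of $u$ lie in $I$, or $u$ has
exactly one index $i(u)\notin I$, and $i(u)$ has a $K$-neighbor in $I$.

There are at most $N$ elements of the first kind; give each its own color.
Color an element of the second kind by a chosen neighbor of $i(u)$ in $I$,
together with its position among the at most $N$ elements with the same $i(u)$.
This uses at most $4N$ further colors. Suppose that $u,v$ are adjacent and
$i(u)\neq i(v)$. By (b), $vu^{-1}\notin C$, so $vu^{-1}\in U$. By (b) again, its
term contains both $i(u)$ and $i(v)$. These indices are then adjacent in $K$,
and have no common neighbor. So the coloring is proper, which proves the claim.

Put $S_1=\{g\in S:\chi(g)>k\}$. Then $S'\subseteq S_1\subseteq D$. The set $S_1$
is symmetric, because $S\cap Sg^{-1}$ is a right translate of $S\cap Sg$. It is
a clique in the link, because $D^2\setminus\{1\}\subseteq S$. An endomorphism of
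the link cannot decrease $\chi$, and it is injective on cliques. It therefore
permutes $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:general}]
Let $\Gamma_0\leq\Gamma$ be one-ended and finitely presented, and let $S_0$ be a
generating set of $\Gamma$. Take $S,S_1$ from Lemma~\ref{lem:link}, and take the
problems $\Pi_n$ of Proposition~\ref{prop:tracks} for $(\Gamma_0,S_1)$. Regard
them as problems for $(\Gamma,S)$, with no constraint for $s\notin S_1$.

If $n\in A$, then $\Pi_n$ is solvable for $\Gamma$, since $\Omega(\Gamma)$ is a
free $\Gamma_0$-space. If $\Pi_n$ is solvable, then
$H_3(\Pi_n)\in\calH(\Gamma,S)$. Finally, suppose that
$H_3(\Pi_n)\in\calH(\Gamma,S)$. Apply (F2) to the induced space
$\Gamma\times_{\Gamma_0}\Omega(\Gamma_0)$. This is a free $\Gamma$-space
consisting of one copy of $\Omega(\Gamma_0)$ for each coset. We obtain on it a
$c$-solution of $W_3\times\Pi_n$ for some relabeling $c$. If $s,s',s's^{-1}\in S$,
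then \eqref{eq:window} gives
\[
 c(s',x)c(s,x)^{-1}=c(s's^{-1},sx)\in S .
\]
So $c(\cdot,x)$ is an endomorphism of the link, and permutes $S_1$. The
restriction of $c$ to $S_1\times\Omega(\Gamma_0)$ is a bijective relabeling, and
Proposition~\ref{prop:tracks} gives $n\in A$.

The three conditions are thus equivalent, which proves both hardness
assertions. The last assertion follows from Lemma~\ref{lem:omega}.
\end{proof}

\section{Foldings and their endomorphisms}\label{sec:fold}

For a prescribed generating set, we must allow relabelings that are not
bijective. We study them through the endomorphisms of $\Gamma$ supplied by
Lemma~\ref{lem:rigid}. In this section and the next two, $\Gamma$ is one-ended
and finitely presented, $S$ is arbitrary, and $\calH=\calH(\Gamma,S)$.

A \emph{folding} is a cocycle $c:\Gamma\times\Omega\to\Gamma$ with
$c(S\times\Omega)\subseteq S$. It restricts to a relabeling and satisfies
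$|c(g,x)|\leq|g|$. Let $\calE(\Pi)$ be the set of endomorphisms $\rho$ of
$\Gamma$ for which $\Pi$ has a $c$-solution, for some folding $c$ of the form
\eqref{eq:rigid}. Replacing $b$ by $bv^{-1}$ shows that $\calE(\Pi)$ is closed
under $\rho\mapsto v\rho(\cdot)v^{-1}$. Clearly
$\calE(\Pi\times\Pi')\subseteq\calE(\Pi)\cap\calE(\Pi')$. By \eqref{eq:window},
a relabeling $c$ for which $W_r$ has a $c$-solution extends to a folding. Hence
\begin{equation}\label{eq:criterion}
 H_r(\Pi)\in\calH\iff\calE(W_r\times\Pi)\neq\varnothing .
\end{equation}

\begin{lemma}[Composition]\label{lem:compose}
If $\rho\in\calE(\Pi)$, there is a solvable problem $\Pi'$ such that
$\rho\circ\rho'\in\calE(\Pi)$ for all $\rho'\in\calE(\Pi')$.
\end{lemma}

\begin{proof}
Let $b$ and $y:\Omega\to\Sigma$ witness $\rho\in\calE(\Pi)$. The label set of
$\Pi'$ is $\Sigma\times b(\Omega)$. Put $((\sigma,\beta),(\sigma',\beta'))$ in
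$E'_s$ when $s'=\beta'\rho(s)\beta^{-1}$ belongs to $S$ and
$(\sigma,\sigma')\in E_{s'}$. Then $(y,b)$ solves $\Pi'$. Suppose that
$(y_1,b_1)$ is a $c'$-solution of $\Pi'$, where
$c'(g,x)=b'(gx)\rho'(g)b'(x)^{-1}$ is a folding. Then
\[
 c''(g,x)=b_1(gx)\,\rho(c'(g,x))\,b_1(x)^{-1}
\]
is a folding, and $y_1$ is a $c''$-solution of $\Pi$. This folding has the form
\eqref{eq:rigid} with the endomorphism $\rho\circ\rho'$ and the map
$x\mapsto b_1(x)\rho(b'(x))$.
\end{proof}

Say that $(\Gamma,S)$ \emph{collapses} if some finite subgraph $K$ of the Cayley
graph belongs to $\calH$. Since $K$ embeds in every orbit, we then have
$\calH=\{H:K\to H\}$.

\begin{lemma}\label{lem:collapse}
If some $\calE(\Pi)$ contains the trivial endomorphism, then $(\Gamma,S)$
collapses. If $\Gamma$ is torsion-free, then $(\Gamma,S)$ does not collapse.
\end{lemma}

\begin{proof}
If $\rho$ is trivial, then $b(sx)b(x)^{-1}\in S$. So $b$ is a continuous
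homomorphism to the Cayley graph with finite image.

Now let $\Gamma$ be torsion-free. The graph of sites is then a disjoint union
of oriented lines, and $\Gamma$ permutes them preserving orientations. On the
colorings of an oriented line, consider the signed measure that gives weight
$1$ to each of the three translates of $\cdots123123\cdots$, and weight $-1$ to
each of the two translates of $\cdots1212\cdots$. It is translation invariant
and has total mass one. A continuous function $\Omega\to\Z$ depends on finitely
many lines, so we can integrate it against the product of these measures. This
defines a $\Gamma$-invariant additive map $I:C(\Omega,\Z)\to\Z$ with $I(1)=1$.

Suppose that $(\Gamma,S)$ collapses. Choose $K$ with as few vertices as
possible, and a continuous homomorphism $f:\Omega\to K$. For each $x$, the map
$g\mapsto f(gx)$ is an endomorphism of $K$. By minimality it is onto, and hence
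bijective. If $\varphi$ is the indicator function of a color class of $f$, then
$\sum_{g\in V(K)}\varphi(gx)=1$ for all $x$. Thus $|V(K)|\,I(\varphi)=1$. This
is impossible, since $K$ has an edge.
\end{proof}

\begin{lemma}\label{lem:injective}
\begin{enumerate}
\item For a folding of the form \eqref{eq:rigid}, all sufficiently large $m$
satisfy
\[
 \beta\rho(B_m)\beta'^{-1}\subseteq B_m\qquad(\beta,\beta'\in b(\Omega)).
\]
\item Suppose that $\Gamma$ is torsion-free and that, for some solvable $\Pi$,
every member of $\calE(\Pi)$ is injective. Then $\calH$ is $\Sigma^0_1$-hard.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:omega}, for all but finitely many $g$, each element
$\beta\rho(g)\beta'^{-1}$ is a value of $c(g,\cdot)$, and so has length at most
$|g|$. The remaining $g$ contribute a finite set. This proves (1).

If $\rho$ is injective, the inclusion in (1) is an equality, by counting. So
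the finite set $\beta^{-1}B_m$ does not depend on $\beta\in b(\Omega)$. In a
torsion-free group, no nontrivial left translation preserves a nonempty finite
set. Hence $b$ is constant, and $c(\cdot,x)$ permutes $S$. Under the hypothesis
of (2), every folding $c$ for which $\Pi$ has a $c$-solution is therefore
bijective. By Proposition~\ref{prop:tracks} and \eqref{eq:criterion},
$H_r(\Pi\times\Pi_n)\in\calH$ if and only if $n\in A$.
\end{proof}

\section{Virtually polycyclic groups}\label{sec:poly}

Here we apply Proposition~\ref{prop:split} to two members of a cover with the
least possible number of sets. A splitting would merge them into one.

Let $\Gamma$ be virtually polycyclic and not virtually cyclic. Such a group is
one-ended and finitely presented, and has solvable word problem. By a theorem of
Conley, Jackson, Marks, Seward and Tucker-Drob
\cite[Theorem 1.3 and Lemma 2.1]{CJMST}, its free action on $\Omega$ has finite
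dynamic asymptotic dimension. Since an open cover of $\Omega$ shrinks to a
clopen cover, this says the following.
\begin{enumerate}
\item[(F3)] There is $k_0$ such that, for every $m$, the space $\Omega$ has a
clopen cover $V_0,\ldots,V_{k_0}$ for which the relation $d(x,y)\leq m$
generates on each $V_i$ an equivalence relation with classes of bounded size.
\end{enumerate}

\begin{proposition}\label{prop:quotient}
Suppose that $\calH$ is not $\Sigma^0_1$-hard. For every homomorphism $\pi$ from
$\Gamma$ to a finite group $Q$ and every solvable problem $\Pi$, there is
$\rho\in\calE(\Pi)$ with $\rho(\Gamma)\subseteq\ker\pi$.
\end{proposition}

\begin{proof}
Let $\Lambda_{k,m}$ be the problem that asks for sets $U_0,\ldots,U_k$ and maps
$p_i:U_i\to Q$ with two properties. First, $p_i(x')=\pi(s)p_i(x)$ for each edge
inside $U_i$ from $x$ to $x'$ with label $s$. Second, every ball $B_mx$ lies in
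some $U_i$. The labels are the partial functions $i\mapsto p_i(x)$, and the
second property is a ball condition. Call $k$ \emph{good} if
$\calE(\Pi\times\Lambda_{k,m})\neq\varnothing$ for every $m$ and every solvable
$\Pi$.

The number $k_0$ is good, because $\Lambda_{k_0,m}$ is solvable. To see this,
apply (F3) with $2m+1$ and put $U_i=B_mV_i$. The connected components of $U_i$
in the Schreier graph have bounded diameter. By (F1), some continuous coloring
is injective on each component. Let $v$ be the point of least color in a
component, and put $p_i(gv)=\pi(g)$ on that component.

Let $k$ be the least good number, and suppose that $k\geq1$. Fix a solvable
$\Pi'$ and an integer $m$ with
$\calE(\Pi'\times\Lambda_{k-1,m})=\varnothing$. Let $\Lambda^n$ be
$\Lambda_{k,m}$ together with an $n$-certificate for the pair $U_0,U_1$ with
$q=p_0^{-1}p_1$ and $J=Q$. We show that
\begin{equation}\label{eq:poly}
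 H_r(\Pi'\times\Lambda^n)\in\calH\iff n\in A .
\end{equation}

Let $n\in A$, and take $T$ from Proposition~\ref{prop:split}. Since $k$ is good,
$W_r\times\Pi'\times\Lambda_{k,m+2T}$ has a $c$-solution for some folding $c$.
Write $U^{-t}=\{x:B_tx\subseteq U\}$, and replace $U_0,U_1$ by
\[
 U_i'=U_i^{-T}\cap\bigl(U_0^{-2T}\cup U_1^{-2T}\bigr)\qquad(i=0,1).
\]
Since $U_i^{-2T}\subseteq U_i'\subseteq U_i$, this gives a $c$-solution of
$\Lambda_{k,m}$. The new pair is $T$-wide. Indeed, a point of
$U_0'\setminus U_1'$ lies in $U_0^{-2T}$, so every point of $U_1'$ within
distance $T$ of it also lies in $U_0'$. Moreover, two points of $U_0'\cap U_1'$
within distance $T$ are joined by a path in $U_0\cap U_1$, and $p_0^{-1}p_1$ is
constant along this path. The pair therefore has an $n$-certificate, and
\eqref{eq:criterion} gives the left side of \eqref{eq:poly}.

Let $n\notin A$, and suppose that $\Pi'\times\Lambda^n$ has a $c$-solution for a
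folding $c$. The pair splits, so $p_0a_0=p_1a_1$ on $U_0\cap U_1$. These two
maps define a single map on $U_0\cup U_1$. It satisfies the edge condition,
because each edge inside the union lies inside $U_0$ or inside $U_1$. Merging
the two sets gives a $c$-solution of $\Pi'\times\Lambda_{k-1,m}$, contrary to
the choice of $\Pi'$ and $m$. This proves \eqref{eq:poly}.

As $\calH$ is not $\Sigma^0_1$-hard, we conclude that $k=0$. Take
$\rho\in\calE(\Pi\times\Lambda_{0,1})$, witnessed by $b$ and $p_0:\Omega\to Q$.
The map $f(x)=\pi(b(x))^{-1}p_0(x)$ satisfies $f(gx)=\pi(\rho(g))f(x)$. It is
invariant under a subgroup of finite index, so it is constant by
Lemma~\ref{lem:omega}. Hence $\pi\circ\rho$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:dichotomy}]
The two alternatives exclude each other, and $\calH$ is $\Sigma^0_1$. It
suffices to show that $(\Gamma,S)$ collapses if $\calH$ is not
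$\Sigma^0_1$-hard.

Choose a normal poly-$\Z$ subgroup $N_1$ of finite index in $\Gamma$. Let
$N_{i+1}$ be the intersection of the kernels of all homomorphisms $N_i\to\Z$.
Every nontrivial subgroup of $N_1$ maps onto $\Z$, so the Hirsch length drops
until $N_l=1$ for some $l$. Let $\phi:N_1\to N_1/N_2\cong\Z^a$ be the quotient
map. Since $N_1$ has finite index, there is an integer $C$ with
$\|\phi(g)\|_\infty\leq C|g|$ for all $g\in N_1$. The subgroup
$\Gamma_1=\phi^{-1}((C+1)\Z^a)$ is normal and of finite index in $\Gamma$.

Suppose that $\rho$ comes from a folding and $\rho(\Gamma)\subseteq\Gamma_1$.
For $s\in S$ we have $|\rho(s)^m|\leq m+O(1)$, so
$\|\phi(\rho(s))\|_\infty\leq C$, and hence $\phi(\rho(s))=0$. Thus
$\rho(\Gamma)\subseteq N_2$. If $\rho(N_i)\subseteq N_{i+1}$ and
$\psi:N_{i+1}\to\Z$ is a homomorphism, then $\psi\circ\rho$ is defined on $N_i$
and so vanishes on $N_{i+1}$. By induction, $\rho(N_i)\subseteq N_{i+1}$ for all
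$i$. Any composition of $l$ such endomorphisms is therefore trivial.

Starting from any solvable problem $\Pi^1$, apply
Proposition~\ref{prop:quotient} and Lemma~\ref{lem:compose} alternately. We
obtain solvable problems $\Pi^i$ and endomorphisms $\rho_i\in\calE(\Pi^i)$ with
\[
 \rho_i(\Gamma)\subseteq\Gamma_1,\qquad
 \rho_i\circ\calE(\Pi^{i+1})\subseteq\calE(\Pi^i).
\]
Then $\rho_1\circ\dots\circ\rho_l$ is trivial and belongs to $\calE(\Pi^1)$. By
Lemma~\ref{lem:collapse}, $(\Gamma,S)$ collapses.
\end{proof}

\section{Hyperbolic groups}\label{sec:hyp}

In a torsion-free hyperbolic group, a suitable solvable problem excludes all
noninjective endomorphisms. We need two geometric facts.

For a nonempty finite set $F\subseteq\Gamma$, put
$\rad F=\min_v\max_{g\in F}d(v,g)$. Call $v$ an \emph{$\eps$-center} of $F$ if
$\max_{g\in F}d(v,g)\leq\rad F+\eps$. In a hyperbolic group, the distance
between two $\eps$-centers of $F$ is at most a constant $C(\eps)$ independent of
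$F$ \cite[Lemma III.$\Gamma$.3.3]{BH}.

Next, let $\lambda$ have infinite order, and put $\tau=\lim_m|\lambda^m|/m$. The
powers of $\lambda$ form a quasi-geodesic
\cite[Corollary III.$\Gamma$.3.10]{BH}. By stability of quasi-geodesics
\cite[Theorem III.H.1.7]{BH}, the sequence $|\lambda^m|-\eps_\lambda$ is
superadditive for some $\eps_\lambda\geq0$. Also, stable length is invariant
under conjugation and is at most word length. Hence
\begin{equation}\label{eq:stable}
 |\lambda^m|\leq m\tau+\eps_\lambda,\qquad
 |\beta\lambda^m\beta^{-1}|\geq m\tau\qquad(m\geq1,\ \beta\in\Gamma).
\end{equation}

\begin{proposition}\label{prop:hyp}
If $\Gamma$ is torsion-free, one-ended and hyperbolic, there is a solvable
problem $\Pi^*$ such that every member of $\calE(\Pi^*)$ is injective.
\end{proposition}

\begin{proof}
\emph{A smallest set of endomorphisms.}
Let $\rho$ come from a folding. The integers $r_m=\rad\rho(B_m)$ are at most
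$m+O(1)$, so $r_{m+1}\leq r_m+1$ for some $m$. Let $v$ be a $0$-center of
$\rho(B_{m+1})$. This set contains $\rho(B_m)$ and $\rho(B_m)\rho(s)$ for each
$s\in S$. So both $v$ and $v\rho(s)^{-1}$ are $1$-centers of $\rho(B_m)$, and
$|v\rho(s)v^{-1}|\leq C(1)$. Up to conjugation, there are thus only finitely
many such $\rho$, and hence only finitely many sets $\calE(\Pi)$.

Taking a finite product, we find a solvable $\Pi^*$ such that
$\calE^*=\calE(\Pi^*)$ is contained in $\calE(\Pi)$ for every solvable $\Pi$. By
Lemma~\ref{lem:compose}, $\calE^*$ is closed under composition.

Suppose that $\rho\in\calE^*$ is not injective. By
Lemma~\ref{lem:injective}(1), we may conjugate it so that
$\rho(B_m)\subseteq B_m$ for some $m\geq1$. It then has finitely many distinct
powers, so one of them is an idempotent $e\in\calE^*$. This idempotent is not
injective, and it is nontrivial by Lemma~\ref{lem:collapse}. Choose
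$\lambda,\zeta\neq1$ with $e(\lambda)=\lambda$ and $e(\zeta)=1$.

\smallskip\noindent
\emph{A uniform bound.}
Consider any folding $c(g,x)=b(gx)e(g)b(x)^{-1}$, and fix $\beta\in b(\Omega)$.
For large $m$ and every $\beta'\in b(\Omega)$, Lemma~\ref{lem:injective}(1) and
\eqref{eq:stable} give
\[
 d(\beta\lambda^{\pm m},\beta')\leq|\lambda^m|\leq m\tau+\eps_\lambda,\qquad
 d(\beta\lambda^m,\beta\lambda^{-m})\geq2m\tau .
\]
Every $\beta'$ is therefore an $\eps_\lambda$-center of
$\{\beta\lambda^m,\beta\lambda^{-m}\}$. So $b(\Omega)$ has diameter at most
$C(\eps_\lambda)$, a bound that does not depend on the folding.

\smallskip\noindent
\emph{Large windows.}
Take an integer $t\geq C(\eps_\lambda)+|\lambda|+|\zeta|+3$. Since
$e\in\calE(W_t)$, there is a folding as above for which $W_t$ has a $c$-solution
$x\mapsto p_x$. Put $\kappa(x)=p_x(\beta b(x)^{-1})$. For
$g\in\{\lambda,\zeta\}$, equation \eqref{eq:window} gives
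\[
 \kappa(gx)=p_x\bigl(\beta b(gx)^{-1}c(g,x)\bigr)
 =p_x\bigl(\beta e(g)b(x)^{-1}\bigr).
\]
Thus $\kappa$ is invariant under $\zeta$, and is constant by
Lemma~\ref{lem:omega}. But $\kappa(\lambda x)\neq\kappa(x)$, since $p_x$ is
injective. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
The virtually polycyclic case follows from Theorem~\ref{intro:dichotomy} and
Lemma~\ref{lem:collapse}. Hyperbolic groups are finitely presented and have
solvable word problem, so the hyperbolic case follows from
Proposition~\ref{prop:hyp} and Lemmas~\ref{lem:injective} and~\ref{lem:omega}.

Let $\Gamma$ be finitely presented and just infinite. A noninjective
endomorphism has finite image, and so is trivial. By Lemma~\ref{lem:collapse},
it belongs to no $\calE(\Pi)$. Lemma~\ref{lem:injective} now gives hardness. The
word problem is solvable, because a word is nontrivial exactly when adding it as
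a relation gives a finite group, and this condition is computably enumerable.
Lemma~\ref{lem:omega} finishes the proof.
\end{proof}

\section{Two further remarks}

\subsection{Dependence on the generating set}
Both alternatives of Theorem~\ref{intro:dichotomy} can occur for the same group.
Let $\Gamma=\Z^2\times\Z/5\Z$, and let $S$ consist of $\pm e_1,\pm e_2$ and the
four nonzero elements of $\Z/5\Z$. The orbits of $\Z/5\Z$ are copies of $K_5$.
Choose a clopen maximal independent set $M$ in $F(\Gamma,S)$. It has at most one
point in each of these cliques. It also has at least one, since the points of
$M$ in the four neighboring cliques are adjacent to at most four of the five
vertices. The five translates of $M$ under $\Z/5\Z$ therefore form a continuous
proper $5$-coloring. Hence
\[
 \calH(\Gamma,S)=\{H:H\text{ contains }K_5\}.
\]
By Theorem~\ref{intro:general}, a larger generating set gives a
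$\Sigma^0_1$-complete problem. So torsion-freeness cannot be dropped from
Theorem~\ref{intro:main}, and the enlargement cannot be dropped from
Theorem~\ref{intro:general}(2).

\subsection{The remaining cases}
Among finitely presented groups, Theorem~\ref{intro:general} leaves out only the
virtually free groups. Our method does not apply to them, since
Lemma~\ref{lem:rigid} and the cycles in Proposition~\ref{prop:tracks} both
depend on one-endedness. Reznik \cite{Reznik} recently proved that constant-time
solvability of local problems on trees is undecidable. The problems in that
reduction all become solvable once symmetry can be broken, so it does not settle
the continuous problem. We do not treat infinitely presented groups without a
one-ended finitely presented subgroup, and we do not know the answers to the
following questions.

\begin{question}
Is the continuous subshift problem for a nonabelian free group computable?
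\end{question}

\begin{question}
Let $\Gamma$ be any one-ended finitely presented group. Is $\calH(\Gamma,S)$
$\Sigma^0_1$-hard whenever $(\Gamma,S)$ does not collapse?
\end{question}

\end{document}
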